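\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ph}{\mathcal{P}_h}
\newcommand{\Uh}{\mathbb{U}_h}
\newcommand{\Mh}{\mathbb{M}_h}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A corotational IEQ scheme]{A Corotational IEQ Scheme for the Beris-Edwards System with Error Bounds Independent of the Elastic Constant}
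\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a linearly implicit finite element scheme for the three-dimensional Beris-Edwards system that remains accurate as the elastic constant $\eps^2$ tends to zero. It is a corotational version of the Invariant Energy Quadratization (IEQ) method: the bulk potential is the squared norm of a tensor-valued auxiliary variable, which is rotated with the director after each step. The scheme is energy stable for every time step $\tau$, mesh size $h$ and $\eps$. For fixed $\eps$ and any finite-energy data, a subsequence converges to a weak solution. Our main result bounds the energy-norm error by $C(\tau+h)$ for solutions that are regular uniformly in $\eps$, with $C$ independent of $\eps$ and no relation between $\tau$, $h$ and $\eps$. We prove this regularity for smooth, well-prepared periodic data. The scheme also approximates regular Ericksen-Leslie flows with error $C(\tau+h+\eps)$. By contrast, the classical IEQ scheme can make an error of order one once $\tau$ exceeds a fixed multiple of $\eps^2$.
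\end{abstract}
\maketitle

\section{Introduction}
A nematic liquid crystal is a fluid of rod-shaped molecules that tend to align with their neighbours. The Landau-de Gennes theory records this alignment in a field $Q$ with values in the space $\cS$ of symmetric trace-free $3\times3$ matrices. In units adapted to the sample $\Omega$, the free energy is
\[
\int_\Omega \frac12|\nabla Q|^2+\frac1{\eps^2}F(Q)\,dx,\qquad
F(Q)=\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2-F_{\min}.
\]
The dimensionless elastic constant $\eps^2\in(0,1]$ is very small in practice. Indeed, $\eps$ is the ratio of the size of a defect core to the size of the sample, and $\eps^2\approx10^{-6}$ is typical, see \cite{Gar}. We work in the nematic regime $b,c>0$, $a<b^2/(27c)$. Then $F\ge0$ vanishes exactly on the projective plane
\[
\cN=\{s(n\otimes n-\tfrac13I):|n|=1\},\qquad s=\frac{b+\sqrt{b^2-24ac}}{4c}>\frac b{3c}.
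\]
The flow is described by the Beris-Edwards system \cite{BE}
\begin{subequations}\label{BE}
\begin{align}
&u_t+(u\cdot\nabla)u+\nabla p=\mu\Delta u+\nabla\cdot\Sigma-H\nabla Q,\qquad\nabla\cdot u=0,\label{BEa}\\
&Q_t+u\cdot\nabla Q-S(\nabla u,Q)=MH,\label{BEb}\\
&H=\Delta Q-\eps^{-2}F'(Q).\label{BEc}
\end{align}
\end{subequations}
Here $\mu,M>0$, $F'$ is the gradient of $F$ in $\cS$, and $(H\nabla Q)_k=H:\partial_kQ$. With $D$ and $W$ the symmetric and skew parts of $\nabla u$, and with $\xi\in\R$ arbitrary,
\begin{align*}
S(\nabla u,Q)&=WQ-QW+\xi(QD+DQ)+\tfrac{2\xi}3\bigl(D-\tfrac13(\tr D)I\bigr)-2\xi(D:Q)(Q+\tfrac13I),\\
\Sigma&=QH-HQ-\xi(HQ+QH)-\tfrac{2\xi}3H+2\xi(Q:H)Q.
\end{align*}
The initial data are $(u_{\rm in},Q_{\rm in})$. The domain $\Omega$ is either the torus $\mathbb T^3$, or a bounded connected Lipschitz polyhedron with $u=0$ and $Q=Q_{\rm in}$ on $\partial\Omega$. For the existence theory see \cite{PZ,ADL}. Wang, Zhang and Zhang \cite{WZZ} proved on $\R^3$ that well-prepared solutions converge to smooth solutions of the Ericksen-Leslie system as $\eps\to0$.

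The IEQ method \cite{GT,ZYGW} yields linear, unconditionally energy-stable schemes for \eqref{BE} by evolving the scalar $r=\sqrt{2(F(Q)+A_0)}$, $A_0>0$, as an independent unknown. Weber and Yue \cite{WY} proved that a first-order semi-discrete scheme of this kind converges to a weak solution. Benavides and Weber \cite{BW} recently did so for a fully discrete BDF2 projection scheme, on quasi-uniform meshes with $h^2=o(\tau)$. Error estimates for another first-order scheme are given in \cite{HLJ}. All these results are for a fixed elastic constant.

The purpose of unconditional stability, however, is to allow large time steps in a stiff problem. One would like to choose $\tau$ according to the motion of the fluid and the director, and not according to the bulk relaxation time $\eps^2$. The classical IEQ scheme does not allow this (Proposition \ref{prop:fail}).

Our goal is a linear, energy-stable scheme that does. We show that a single fully discrete scheme has the following properties, on any shape-regular meshes and with no relation between $\tau$, $h$ and $\eps$.
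\begin{enumerate}[(i)]
\item For fixed $\eps$ and arbitrary finite-energy data, a subsequence converges to a weak solution (Theorem \ref{thm:weak}).
\item For uniformly regular solutions the energy-norm error is at most $C(\tau+h)$, with $C$ independent of $\eps$ (Theorem \ref{thm:main}). Smooth well-prepared periodic data generate such solutions (Proposition \ref{prop:reg}).
\item The distance to a regular Ericksen-Leslie solution is at most $C(\tau+h+\eps)$ (Theorem \ref{thm:EL}). Thus the scheme is asymptotic-preserving in the sense of \cite{Jin}.
\end{enumerate}
To our knowledge, (ii) and (iii) are the first error bounds for a discretization of \eqref{BE} that survive the limit $\eps\to0$.

For the simpler director model with penalty $(|d|^2-1)^2$, Badia, Guill\'en-Gonz\'alez and Guti\'errez-Santacreu \cite{BGG} introduced a linear stable scheme that treats the penalized and constrained problems together. That work is the closest precursor of our construction. Related results are error estimates at fixed penalty \cite{GG}, conditional convergence to measure-valued solutions as the penalty parameter vanishes \cite{GGS}, and the tangent plane schemes for sphere-valued maps \cite{Al,Ba,BKW,CY}.

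The director construction does not carry over to $Q$-tensors, because $\cN$ is not orientable (Remark \ref{rem:top}). We get around this by writing $F=\frac12|R|^2$ with a tensor-valued polynomial $R$, and discretizing the corotational time derivative of $R$ in place of the ordinary one. The error analysis is a discrete relative energy argument, in the spirit of \cite{EL}. Its main point is that the leading consistency error of the stiff term is itself generated by an admissible test function, so no negative power of $\eps$ appears.

We point out the limits of these results. Uniformity in $\eps$ concerns flows without defects. Solutions with defects are covered for each fixed $\eps$. In domains with walls, the uniform regularity in (ii) is a hypothesis, whereas (iii) assumes regularity only of the limit. Unlike the scheme of \cite{BW}, ours is first order and does not split off the pressure.

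Section \ref{sec:pre} contains the notation and the algebraic lemmas. In Section \ref{sec:scheme} we define the scheme and prove its solvability and stability. Section \ref{sec:conv} contains the convergence proofs and the comparison with the classical scheme.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $L^qX$ for $L^q(0,T;X)$. On the torus, $H^1_0$ means $H^1$. The subscript $\sigma$ marks the usual spaces of divergence-free fields. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\eps,\tau,h$ and the time level, unless stated otherwise. Put
\[
\beta(u,v,w)=\tfrac12((u\cdot\nabla)v,w)-\tfrac12((u\cdot\nabla)w,v),\qquad
\cT(Q)v=v\cdot\nabla Q-S(\nabla v,Q).
\]
The field $\cT(Q)v$ takes values in $\cS$. The cancellation $\Sigma:\nabla v=-H:S(\nabla v,Q)$, see \cite{WY}, gives $(H,\cT(Q)v)=(H\nabla Q,v)+(\Sigma,\nabla v)$. Since $S$ is quadratic in $Q$, the embedding $H^1\subset L^6$ gives
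\begin{equation}\label{T65}
\|\cT(Q)v\|_{L^{6/5}}\lesssim(1+\|Q\|_{H^1}^2)\|v\|_{H^1}.
\end{equation}

\subsection{Technical lemmas and definition of solutions}
Our auxiliary variable is the quadratic map $R:\cS\to\cS\times\R$ given by
\begin{equation}\label{R}
R(Q)=\Bigl(\sqrt{\tfrac bs}\,\bigl(Q^2-\tfrac13|Q|^2I-\tfrac s3Q\bigr),\ \sqrt{\tfrac{3cs-b}{6s}}\,\bigl(|Q|^2-\tfrac23s^2\bigr)\Bigr).
\end{equation}
It is modelled on the description of $\cN$ by its minimal polynomial, cf.\ \cite{NZ}.

\begin{lemma}\label{lem:R}
We have $F=\frac12|R|^2$ and $R^{-1}(0)=\cN$. For $Q\in\cN$, the kernel of $R'(Q)$ is the tangent space of $\cN$.
\end{lemma}
\begin{proof}
The identity $\tr Q^4=\frac12|Q|^4$ gives
\[
|Q^2-\tfrac13|Q|^2I-\tfrac s3Q|^2=\tfrac16|Q|^4-\tfrac{2s}3\tr Q^3+\tfrac{s^2}9|Q|^2.
\]
Together with $2cs^2-bs+3a=0$, this shows that $F-\frac12|R|^2$ is constant. The equation $R(Q)=0$ is equivalent to $(Q-\frac{2s}3I)(Q+\frac s3I)=0$, that is, to $Q\in\cN$. Both functions therefore have minimum zero, and they agree.

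Since $R$ vanishes on $\cN$, its derivative vanishes on tangent vectors. The normal space at $Q=s(n\otimes n-\frac13I)$ is spanned by $Q$ and the matrices $X\in\cS$ with $Xn=0$. For such $X$ we have $R'(Q)X=(-\sqrt{bs}\,X,0)$, while the last component of $R'(Q)Q$ is nonzero. So $R'(Q)$ is injective on the normal space.
\end{proof}

Suppose that the largest eigenvalue $\ell$ of $Q$ is simple, with unit eigenvector $n$. For $X\in\cS$ put
\[
y=(I-n\otimes n)Xn,\qquad m=(\ell I-Q)^{-1}y\in n^\perp,\qquad A_0(Q,X)=m\otimes n-n\otimes m.
\]
The skew matrix $A_0(Q,Q_t)$ is the angular velocity of the director. It does not depend on the sign of $n$, and
\begin{equation}\label{Pi0}
[A_0(Q,X),Q]=y\otimes n+n\otimes y=:\Pi_0(Q)X.
\end{equation}
The map $\Pi_0(Q)$ is an orthogonal projection of rank two. On $\cN$ it is the projection onto the tangent space.

Fix $\chi\in C_c^\infty(\cS;[0,1])$, equal to one near $\cN$ and supported where $\ell$ is simple. Set $A(Q,X)=\chi(Q)A_0(Q,X)$ and
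\begin{equation}\label{BJ}
B(Q)X=R'(Q)\bigl(X-[A(Q,X),Q]\bigr),\qquad J(Q,X)(G,g)=\bigl([A(Q,X),G],0\bigr).
\end{equation}
Then $B$ is smooth and globally Lipschitz in $Q$. The operator $J(Q,X)$ on $\cS\times\R$ is skew-symmetric, linear in $X$, smooth in $Q$, and zero for $Q\notin\operatorname{supp}\chi$. Its exponential is the rotation $(G,g)\mapsto(e^AGe^{-A},g)$.

\begin{lemma}\label{lem:B}
For all $Q,X\in\cS$ the following hold.
\begin{enumerate}[\rm(a)]
\item $R'(Q)X=B(Q)X+J(Q,X)R(Q)$ and $B(Q)^\top R(Q)=F'(Q)$. On $\cN$ we have $B=R'$.
\item $\bigl|e^{J(Q,X)}(R(Q)+B(Q)X)-R(Q+X)\bigr|\lesssim|X|^2$.
\item There is a smooth, compactly supported operator field $\Pi$ on $\cS$, equal to $\Pi_0$ near $\cN$, such that
\[
B(Q)\Pi(Q)=0,\qquad|X-\Pi(Q)X|\lesssim|B(Q)X|+|R(Q)||X|.
\]
\item Near $\cN$ there is a smooth operator field $\Phi$ with $R(Q)=\Phi(Q)F'(Q)$.
\end{enumerate}
\end{lemma}
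\begin{proof}
(a) The map $R$ commutes with conjugation by rotations. Differentiating this relation gives $R'(Q)[A,Q]=J(Q,X)R(Q)$ for $A=A(Q,X)$, which is the first identity. The second follows because $J$ is skew. The last claim follows from \eqref{Pi0} and Lemma \ref{lem:R}.

(b) Since $R$ is quadratic, $R(Q+X)=R(Q)+R'(Q)X+O(|X|^2)$ uniformly in $Q$. This settles the case $Q\notin\operatorname{supp}\chi$. Otherwise $R(Q)$ and $B(Q)$ are bounded. We then use (a) and the bounds $|e^J-I|\le|J|$ and $|e^J-I-J|\le|J|^2$, valid for skew $J$.

(c) Where $\chi=1$ we have $B=R'(I-\Pi_0)$, and so $B\Pi_0=0$. By Lemma \ref{lem:R} and compactness, $|X-\Pi_0(Q)X|\lesssim|B(Q)X|$ in a neighbourhood of $\cN$ on which $\chi=1$. Let $\Pi=\tilde\chi\Pi_0$, where the cutoff $\tilde\chi$ is supported in this neighbourhood and equals one near $\cN$. Where $\tilde\chi\ne1$, the function $|R|$ has a positive lower bound and the inequality is trivial.

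(d) Write $Q=Q_0+Z$ with $Q_0\in\cN$ and $Z$ normal at $Q_0$. Taylor's formula gives $R(Q)=R_1(Q)Z$ and $(I-\Pi_0(Q_0))F'(Q)=F_1(Q)Z$ with smooth $R_1,F_1$. At $Z=0$, the operator $F_1=R'^\top R'$ is invertible on the normal space. It remains so nearby, and we solve for $Z$.
\end{proof}

By (a), every smooth field $Q$ satisfies the identity on which the scheme is based:
\begin{equation}\label{corot}
\partial_tR(Q)-J(Q,Q_t)R(Q)=B(Q)Q_t.
\end{equation}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{BE} consists of $u\in L^\infty L^2_\sigma\cap L^2H^1_{0,\sigma}$, $Q\in Q_{\rm in}+L^\infty H^1_0$ with $Q_t\in L^2L^{6/5}$, and $H\in L^2L^2$ with the following properties. The initial values are attained. For all $v\in C^\infty_{c,\sigma}$ and $\psi\in C_c^\infty(\Omega;\cS)$, the equations
\begin{gather*}
\tfrac d{dt}(u,v)+\beta(u,u,v)+\mu(\nabla u,\nabla v)+(H,\cT(Q)v)=0,\qquad MH=Q_t+\cT(Q)u,\\
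(H,\psi)+(\nabla Q,\nabla\psi)+\eps^{-2}(F'(Q),\psi)=0
\end{gather*}
hold in the sense of distributions. Finally, $E=\int_\Omega\frac12|u|^2+\frac12|\nabla Q|^2+\eps^{-2}F(Q)$ satisfies
\[
E(t)+\int_0^t\mu\|\nabla u\|^2+M\|H\|^2\le E(0)\quad\text{for a.e. }t.
\]
\end{definition}

\begin{definition}\label{def:reg}
A solution of \eqref{BE} is \emph{$C_*$-regular} if, with $\lambda=\eps^{-2}R(Q)$,
\[
\|(u,Q)\|_{W^{1,\infty}(0,T;W^{2,\infty})}+\|p\|_{L^2H^1}+\|\lambda\|_{L^\infty L^\infty}+\|\lambda_t\|_{L^2L^\infty}+\eps\|\nabla\lambda\|_{L^\infty L^\infty}+\eps\|\nabla\lambda_t\|_{L^2L^\infty}\le C_*.
\]
\end{definition}
The factors $\eps$ leave room for boundary layers of width $\eps$ in $\lambda$.

\begin{definition}\label{def:EL}
A \emph{regular Ericksen-Leslie solution} satisfies \eqref{BEa}, \eqref{BEb}, the boundary conditions, and, in place of \eqref{BEc},
\[
Q\in\cN,\qquad\Pi_0(Q)(H-\Delta Q)=0.
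\]
It has $(u,Q)\in W^{1,\infty}(0,T;W^{2,\infty})$, $Q_{tt}\in L^2L^\infty$ and $p\in L^2H^1$.
\end{definition}
Written in terms of the director, this is the Ericksen-Leslie system with full Leslie stress \cite[Section 3.2]{WZZ}. The line field need not be orientable.

\section{Construction and Analysis of the Numerical Scheme}\label{sec:scheme}
Consider a shape-regular family of conforming simplicial meshes with maximal diameter $h$, nodes $z$ and hat functions $\varphi_z$. Let $\Mh$ be the continuous piecewise linear $\cS$-valued functions, let $\Mh^0=\Mh\cap H^1_0$, and let $I_h$ be nodal interpolation. With $m_z=\int\varphi_z$, put
\[
(f,g)_h=\sum_zm_zf(z)\cdot g(z),\qquad\|f\|_{q,h}^q=\sum_zm_z|f(z)|^q,\qquad\|f\|_h=\|f\|_{2,h}.
\]
We often use that polynomials $f$ of bounded degree satisfy, on each element $K$,
\begin{equation}\label{inv}
|K|^{1/q}\sup_K|f|\lesssim\|f\|_{L^q(K)}.
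\end{equation}
In particular, $\|\cdot\|_{q,h}$ and $\|\cdot\|_{L^q}$ are equivalent on $\Mh$.

The velocity space $\Uh\subset H^1_0$ consists of piecewise polynomials of fixed degree whose divergence is orthogonal to all continuous piecewise linear functions. We assume that a linear operator $\Ph$ maps Lipschitz fields in $H^1_{0,\sigma}$ to $\Uh$, with
\begin{equation}\label{fortin}
\|v-\Ph v\|_{W^{j,\infty}}\lesssim h^{k-j}\|v\|_{W^{k,\infty}},\qquad j=0,1,\quad k=1,2.
\end{equation}
The MINI element \cite{ABF} is an example: add to $I_hv$ the bubbles that restore the mean of $v$ on each element.

Let $t_n=n\tau$, $t_N=T$, $\delta f^{n+1}=f^{n+1}-f^n$ and $d_t=\tau^{-1}\delta$. Given $u_h^0\in\Uh$ and $Q_h^0\in\Mh$, set $r_h^0=R(Q_h^0)$ at the nodes. For $n\ge0$ write $B^n=B(Q_h^n)$ and perform two steps.

\smallskip\noindent\textbf{Step 1.} Find $u_h^{n+1}\in\Uh$ and $Q_h^{n+1}\in Q_h^n+\Mh^0$ such that, for all $v\in\Uh$ and $\psi\in\Mh^0$,
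\begin{subequations}\label{scheme}
\begin{align}
&(d_tu_h^{n+1},v)+\beta(u_h^n,u_h^{n+1},v)+\mu(\nabla u_h^{n+1},\nabla v)+(H_h^{n+1},\cT(Q_h^n)v)=0,\label{sa}\\
&(H_h^{n+1},\psi)+(\nabla Q_h^{n+1},\nabla\psi)+\eps^{-2}(\tilde r_h^{n+1},B^n\psi)_h=0.\label{sb}
\end{align}
Here $H_h^{n+1}$ and the nodal values $\tilde r_h^{n+1}$ are abbreviations for
\begin{equation}\label{sc}
H_h^{n+1}=M^{-1}\bigl(d_tQ_h^{n+1}+\cT(Q_h^n)u_h^{n+1}\bigr),\qquad\tilde r_h^{n+1}=r_h^n+B^n\delta Q_h^{n+1}.
\end{equation}
\textbf{Step 2.} Rotate the auxiliary variable at each node:
\begin{equation}\label{sd}
r_h^{n+1}=e^{J(Q_h^n,\,\delta Q_h^{n+1})}\,\tilde r_h^{n+1}.
\end{equation}
\end{subequations}
Step 1 is one linear system, and Step 2 is explicit. The field $H_h^{n+1}$ is a discontinuous piecewise polynomial. We do not project it onto $\Mh^0$, since the exact $H$ need not vanish at a wall.

\begin{remark}[Why the rotation is used]\label{rem:top}
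Consider an ordinary IEQ scheme built on a map $\hat R$ into $\R^k$ that vanishes on $\cN$. For small $\eps$, a step forces $\hat R'(Q^n)\delta Q^{n+1}\approx0$. The iterates leave $\cN$ slightly. To leave the director its two degrees of freedom, one therefore wants $\hat R'$ to have rank three in a whole neighbourhood of $\cN$.

No smooth $\hat R$ has this property. By the constant rank theorem, the range of $\hat R'(Q)$ would be locally constant for $Q\in\cN$, and hence constant. Then $\hat R'$ would trivialize the normal bundle of $\cN$, and the projective plane would be orientable. The field $B$ does have rank three near $\cN$, but it is not a derivative. Step 2 accounts for the difference.
\end{remark}

\subsection{Well-posedness of the scheme}
\begin{lemma}
For all $\tau,h,\eps>0$, the scheme \eqref{scheme} has a unique solution.
\end{lemma}
\begin{proof}
Step 1 is a square linear system for $(u,X)=(u_h^{n+1},\delta Q_h^{n+1})$. Testing its homogeneous version with $(\tau u,X)$ gives
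\[
\|u\|^2+\tau\mu\|\nabla u\|^2+\frac\tau M\|\tau^{-1}X+\cT(Q_h^n)u\|^2+\|\nabla X\|^2+\eps^{-2}\|B^nX\|_h^2=0.
\]
Hence $u=0$, and then $X=0$.
\end{proof}

\subsection{Energy stability}
Let $E_h^n=\frac12(\|u_h^n\|^2+\|\nabla Q_h^n\|^2+\eps^{-2}\|r_h^n\|_h^2)$.

\begin{lemma}\label{lem:stab}
For all $\tau,h,\eps>0$,
\begin{equation}\label{energy}
\delta E_h^{n+1}+\tau\mu\|\nabla u_h^{n+1}\|^2+\tau M\|H_h^{n+1}\|^2+\tfrac12\bigl(\|\delta u_h^{n+1}\|^2+\|\nabla\delta Q_h^{n+1}\|^2+\eps^{-2}\|\tilde r_h^{n+1}-r_h^n\|_h^2\bigr)=0.
\end{equation}
If $E_h^0+\|Q_h^0\|_{H^1}\lesssim1$ and $\eps\le1$, then
\begin{gather}
\max_n\bigl(\|Q_h^n\|_{H^1}+\|r_h^n\|_{3,h}\bigr)+\sum_n\tau\|d_tQ_h^n\|_{L^{6/5}}^2+\sum_n\|\delta Q_h^n\|_{H^1}^2\lesssim1,\label{bounds}\\
\max_n\|r_h^n-R(Q_h^n)\|_{3/2,h}\lesssim\tau^{1/4}.\label{drift}
\end{gather}
\end{lemma}
\begin{proof}
Take $v=\tau u_h^{n+1}$ and $\psi=\delta Q_h^{n+1}$, add the equations, and use \eqref{sc}. Since $|r_h^{n+1}|=|\tilde r_h^{n+1}|$ at each node, this gives \eqref{energy}.

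In a polyhedron, Poincar\'e's inequality now bounds $\|Q_h^n\|_{H^1}$. On the torus we must also bound the mean $q^n$ of $Q_h^n$. We have $\int S(\nabla u_h^{n+1},q^n)=0$ and $\|Q_h^n-q^n\|_{H^1}\lesssim1$. Integrating the first equation in \eqref{sc} therefore gives
\[
|\delta q^{n+1}|\lesssim\tau\bigl(\|H_h^{n+1}\|+\|u_h^{n+1}\|_{H^1}\bigr)(1+|q^n|),
\]
and Gronwall's lemma applies. The two sums in \eqref{bounds} are then controlled by \eqref{T65}, \eqref{sc} and \eqref{energy}.

Lemma \ref{lem:B}(b) and induction give, at every node,
\[
|r_h^n-R(Q_h^n)|\lesssim\sum_{j\le n}|\delta Q_h^j|^2.
\]
The right side is bounded in $\|\cdot\|_{3,h}$ by $C\sum_j\|\delta Q_h^j\|_{L^6}^2\lesssim1$. As $R$ is quadratic, this bounds $\|r_h^n\|_{3,h}$. In $\|\cdot\|_{3/2,h}$ the right side is bounded by a multiple of
\[
\sum_j\|\delta Q_h^j\|_{L^3}^2\le\Bigl(\sum_j\|\delta Q_h^j\|_{L^{6/5}}^2\Bigr)^{1/4}\Bigl(\sum_j\|\delta Q_h^j\|_{L^6}^2\Bigr)^{3/4}\lesssim\tau^{1/4}.\qedhere
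\]
\end{proof}

\section{Convergence analysis}\label{sec:conv}
\subsection{Convergence to weak solutions}
On $(t_n,t_{n+1}]$ let $(u_h,Q_h,H_h)$ take the values at level $n+1$, and $(u_h^-,Q_h^-)$ those at level $n$.

\begin{theorem}\label{thm:weak}
Fix $\eps\in(0,1]$, $u_{\rm in}\in L^2_\sigma$ and $Q_{\rm in}\in H^1$. Suppose that $u_h^0\to u_{\rm in}$ in $L^2$ and $Q_h^0\to Q_{\rm in}$ in $H^1$. Then every sequence $(\tau,h)\to0$ has a subsequence along which $(u_h,Q_h)$ converges in $L^2L^2\times L^2H^1$ to a weak solution.
\end{theorem}
\begin{proof}
Constants may depend on $\eps$ in this proof. Let $Z\in\Mh$ be bounded in $H^1$, let $f$ be a polynomial of degree at most four, and let $\phi$ be a fixed Lipschitz function. Estimating the oscillation of $f(Z)\cdot\phi$ on each element and using \eqref{inv}, we get
\begin{equation}\label{quad}
|(f(Z),\phi)_h-(f(Z),\phi)|\lesssim h\int_\Omega(1+|Z|^3)(1+|Z|+|\nabla Z|)\lesssim h.
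\end{equation}
In particular $E_h^0\to E(0)$, and Lemma \ref{lem:stab} applies. Along a subsequence, $u_h\rightharpoonup u$ in $L^2H^1_0$ and $H_h\rightharpoonup H$ in $L^2L^2$. The limit $u$ is divergence free.

\textbf{Step 1: Compactness of $Q_h$.} By \eqref{bounds} and the Aubin-Lions lemma \cite{Si}, applied to the piecewise linear interpolant in time, $Q_h$ and $Q_h^-$ converge to some $Q$ in $L^\infty L^4$ along a subsequence. Moreover $Q_h-Q_h^-\to0$ in $L^2H^1$.

As in \cite{BW}, strong convergence of the gradient follows from the equation for $H$. Choose $Z_h(t)\in Q_h^0+\Mh^0$ with $Z_h\to Q$ in $L^2H^1$, and take $\psi=Q_h-Z_h$ in \eqref{sb}. By \eqref{bounds},
\[
\|(B^n)^\top\tilde r_h^{n+1}\|_h\lesssim(1+\|Q_h^n\|_{L^6})\|r_h^{n+1}\|_{3,h}\lesssim1.
\]
Hence $\int_0^T(\nabla Q_h,\nabla(Q_h-Z_h))\,dt\to0$, and $Q_h\to Q$ in $L^2H^1$.

\textbf{Step 2: Compactness of $u_h$.} Let $\{v_i\}\subset C^\infty_{c,\sigma}$ be dense in $L^2_\sigma$. Testing \eqref{sa} with $\Ph v_i$, which is bounded in $W^{1,\infty}$, shows that $(d_tu_h,\Ph v_i)$ is bounded in $L^2(0,T)$. After passing to a diagonal subsequence, $(u_h,v_i)\to(u,v_i)$ uniformly in time for every $i$.

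For every $\eta>0$ there is $m$ such that
\[
\|v\|\le\eta\|v\|_{H^1}+m\sum_{i\le m}|(v,v_i)|\qquad\text{for all }v\in\Uh+H^1_{0,\sigma}\text{ and }h\le1/m.
\]
Otherwise Rellich's theorem would produce a divergence-free limit in $H^1_0$ of unit $L^2$ norm that is orthogonal to all $v_i$. Applying this inequality to $u_h-u$ gives $u_h\to u$ in $L^2L^2$. By \eqref{energy}, the same holds for $u_h^-$.

\textbf{Step 3: Passing to the limit.} Use the test functions $\Ph v$ and $I_h\psi$, with $v$ and $\psi$ smooth. Step 1 gives $\cT(Q_h^-)\Ph v\to\cT(Q)v$ in $L^2L^2$. Thus every nonlinear term in \eqref{sa} and in the first equation of \eqref{sc} is a product of a weakly and a strongly convergent factor. Summation by parts in time gives the initial condition for $u$. By Lemma \ref{lem:B}(a),
\[
(\tilde r_h^{n+1},B^nI_h\psi)_h=(F'(Q_h^n),\psi)_h+\bigl(r_h^n-R(Q_h^n)+B^n\delta Q_h^{n+1},B^n\psi\bigr)_h.
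\]
The last term tends to zero in $L^2(0,T)$ by \eqref{bounds} and \eqref{drift}. The first term on the right converges to $(F'(Q),\psi)$ by \eqref{quad}.

Finally, interpolating between \eqref{bounds} and \eqref{drift} shows that $\max_n\|r_h^n-R(Q_h^n)\|_h\to0$. With \eqref{quad}, the discrete bulk energy therefore converges to $\eps^{-2}\int F(Q(t))$. The energy inequality follows from \eqref{energy} by lower semicontinuity.
\end{proof}

\subsection{Error estimates independent of the elastic constant}
Given a solution $(u,Q)$, start the scheme from $u_h^0=\Ph u(0)$ and $Q_h^0=I_hQ(0)$. We measure the error by
\begin{multline*}
\operatorname{Err}=\max_{n\le N}\Bigl(\|u(t_n)-u_h^n\|+\|Q(t_n)-Q_h^n\|_{H^1}+\frac1\eps\|R(Q(t_n))-r_h^n\|_h\Bigr)\\
+\Bigl(\sum_{n=1}^N\tau\|\nabla(u(t_n)-u_h^n)\|^2\Bigr)^{1/2}.
\end{multline*}

\begin{theorem}[Uniform accuracy]\label{thm:main}
Let $\eps\in(0,1]$, and let $(u,Q)$ be a $C_*$-regular solution of \eqref{BE}. Then, for all $\tau$ and $h$,
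\[
\operatorname{Err}\le C(\tau+h).
\]
The constant depends only on $C_*$, $T$, $\Omega$, $a,b,c,\mu,M,\xi$, the cutoff $\chi$ and the finite element family. It does not depend on $\eps$.
\end{theorem}

\begin{theorem}[Asymptotic preservation]\label{thm:EL}
Let $(u,Q)$ be a regular Ericksen-Leslie solution. Then the scheme with any $\eps\in(0,1]$, $\tau$ and $h$ satisfies $\operatorname{Err}\le C(\tau+h+\eps)$, with $C$ independent of these three parameters.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:EL}]
In both cases $E_h^0\lesssim1$. Lemma \ref{lem:stab} then gives $\operatorname{Err}\lesssim1$, so we may assume that $\tau$ is smaller than a fixed constant.

\textbf{Step 1: A common setting.} In both cases
\begin{equation}\label{Hlam}
H=\Delta Q-B(Q)^\top\lambda,\qquad\|\lambda\|_{L^\infty L^\infty}+\|\lambda_t\|_{L^2L^\infty}\lesssim1.
\end{equation}
For Theorem \ref{thm:main}, this is Lemma \ref{lem:B}(a). For Theorem \ref{thm:EL}, the range of $B(Q)^\top$ is the normal space of $\cN$. We let $\lambda$ be the solution of least norm, and its bounds follow from \eqref{BEb}. At the nodes define
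\[
Y=\eps^{-2}(Q_t-\Pi(Q)Q_t),\qquad\Lambda(z,t)=\frac1{m_z}\int_\Omega\lambda(x,t)\varphi_z(x)\,dx,\qquad y=\Lambda_t-J(Q,Q_t)\Lambda-B(Q)Y.
\]
Let $\varsigma=h$ for Theorem \ref{thm:main} and $\varsigma=\eps$ for Theorem \ref{thm:EL}. We claim that
\begin{equation}\label{Yy}
|Y|\lesssim1+\|\lambda_t\|_{L^\infty},\qquad\eps\|y\|_{L^2L^\infty}+\eps^{-1}\max_{z,t}|R(Q)-\eps^2\Lambda|\lesssim\varsigma.
\end{equation}
For Theorem \ref{thm:EL} this is clear, since $Y=0$ and $R(Q)=0$. For Theorem \ref{thm:main}, \eqref{corot} and Lemma \ref{lem:B}(c) give the bound on $Y$, as well as $B(Q)Y=\lambda_t-J(Q,Q_t)\lambda$. Hence $y=(\Lambda-\lambda)_t-J(Q,Q_t)(\Lambda-\lambda)$, and the remaining bounds follow from those on $\eps\nabla\lambda$ and $\eps\nabla\lambda_t$.

Below, $\int dt$ denotes integration over $(t_n,t_{n+1})$, and a bar denotes the mean over this interval. Put
\[
\kappa_n^2=1+\frac1\tau\int\|\lambda_t\|_{L^\infty}^2+\|p\|_{H^1}^2\,dt,\qquad\omega_n=(\tau+h)\kappa_n+\eps\Bigl(\frac1\tau\int\|y\|_{L^\infty}^2\,dt\Bigr)^{1/2}.
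\]
Then $\sum\tau\kappa_n^2\lesssim1$ and $\sum\tau\omega_n^2\lesssim(\tau+h+\varsigma)^2$.

\textbf{Step 2: Error equations.} Let $u_*^n=\Ph u(t_n)$, $Q_*^n=I_hQ(t_n)$ and $\Lambda^n=\Lambda(t_n)$. Define
\[
w^n=u_h^n-u_*^n,\qquad e^n=Q_h^n-Q_*^n\in\Mh^0,\qquad\rho^n=r_h^n-\eps^2\Lambda^n,\qquad\pi^n=Q_*^n-Q(t_n).
\]
Fix $n$. From now on we omit the superscript $n+1$. Set
\[
MH_*=d_tQ_*+\cT(Q_*^n)u_*,\qquad k=H_h-H_*,\qquad\tilde\Lambda=\Lambda^{n+1}-\int J(Q,Q_t)\Lambda\,dt,\qquad\tilde\rho=\tilde r_h-\eps^2\tilde\Lambda.
\]
By \eqref{fortin}, $u_*$ and $Q_*$ are bounded in $W^{1,\infty}$, $H_*$ is bounded in $L^\infty$, and $\|H_*-\bar H\|_{L^\infty}\lesssim\tau+h$. We measure sizes by
\[
\cE^n=\tfrac12\bigl(\|w^n\|^2+\|e^n\|_{H^1}^2+\eps^{-2}\|\rho^n\|_h^2\bigr),\qquad\cZ=(\cE^n+\cE^{n+1})^{1/2}+\omega_n,\qquad\cG=\|k\|+\|\nabla w\|+\cZ.
\]

Let $\cL=\cT(Q_h^n)-\cT(Q_*^n)$. Pointwise,
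\[
|\cL v|\lesssim|v||\nabla e^n|+|\nabla v||e^n|(1+|Q_h^n|).
\]
By \eqref{bounds}, it follows that $\|\cL u_*\|\lesssim\cZ$ and $\|\cL w\|_{L^1}\lesssim\cG\cZ$. From \eqref{sc} and \eqref{T65},
\begin{equation}\label{E1}
Mk=d_te+\cT(Q_h^n)w+\cL u_*,\qquad\|d_te\|_{L^{6/5}}\lesssim\cG.
\end{equation}

Next, subtract the time average of \eqref{BEa} from \eqref{sa}. For $v\in\Uh$ this gives
\begin{equation}\label{E2}
(d_tw,v)+\beta(u_h^n,w,v)+\beta(w^n,u_*,v)+\mu(\nabla w,\nabla v)+(k,\cT(Q_h^n)v)+(H_*,\cL v)=\ell_1(v).
\end{equation}
The residual $\ell_1$ involves only the exact solution. Apart from the pressure term, it consists of the differences between $(u,u_t,Q,H)$ and their discrete counterparts, which are $O(\tau+h)$ by \eqref{fortin}. In the pressure term we may subtract from $\bar p$ any continuous piecewise linear function. Hence $|\ell_1(v)|\lesssim\omega_n\|v\|_{H^1}$.

Finally, subtract the time average of \eqref{Hlam} from \eqref{sb}. For $\psi\in\Mh^0$ this gives
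\begin{equation}\label{E3}
(k,\psi)+(\nabla e+\nabla\pi,\nabla\psi)+\eps^{-2}(\tilde\rho,B^n\psi)_h=\ell_2(\psi),
\end{equation}
where
\begin{multline*}
\ell_2(\psi)=\bigl(\bar H-H_*-\Delta(\bar Q-Q(t_{n+1})),\psi\bigr)+\Bigl[\overline{(\lambda,B(Q)\psi)}-(\Lambda^{n+1},B(Q_*^n)\psi)_h\Bigr]\\
+(\Lambda^{n+1}-\tilde\Lambda,B(Q_*^n)\psi)_h+(\tilde\Lambda,(B(Q_*^n)-B^n)\psi)_h.
\end{multline*}
By the definition of $\Lambda$, the second term in the bracket equals $(\lambda(t_{n+1}),I_h(B(Q(t_n))\psi))$. On an element $K$, we have $|I_h(B(Q)\psi)-B(Q)\psi|\lesssim h\sup_K|\psi|$. So the first three terms of $\ell_2$ are $O(\omega_n\|\psi\|_{L^1})$. The last is $O(\|e^n\|_{L^6}\|\psi\|_{L^{6/5}})$. Thus
\[
|\ell_2(\psi)|\lesssim\cZ\|\psi\|_{L^{6/5}}.
\]

\textbf{Step 3: The stiff term.} By definition, $\tilde\Lambda-\Lambda^n=\int(B(Q)Y+y)\,dt$. At the nodes we also have $\delta Q_h=\delta e+\int Q_t\,dt$. The key observation is that $B^n\Pi(Q_h^n)=0$, however far $Q_h^n$ is from $\cN$. Therefore
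\[
B^nQ_t=B^n\bigl(\Pi(Q)-\Pi(Q_h^n)\bigr)Q_t+\eps^2B^nY.
\]
Inserting this in \eqref{sc}, we obtain
\begin{equation}\label{E4}
\tilde\rho-\rho^n=B^n(\delta e+\Psi)+\eps^2\Theta,
\end{equation}
where
\[
\Psi=I_h\int\bigl(\Pi(Q)-\Pi(Q_h^n)\bigr)Q_t\,dt,\qquad\Theta=\int\bigl((B^n-B(Q))Y-y\bigr)\,dt.
\]
Since $Q_t$ vanishes on $\partial\Omega$, the function $\Psi$ belongs to $\Mh^0$ and is an admissible test function. We claim that
\begin{equation}\label{PsiTheta}
\|\Psi\|_{H^1}\lesssim\tau\cZ,\qquad\eps\|\Theta\|_h\lesssim\tau(\kappa_n\|e^n\|+\omega_n).
\end{equation}
The second bound follows from \eqref{Yy} and the Lipschitz continuity of $B$.

For the first, put $d=Q_h^n-I_hQ(t)\in\Mh$, so that $\|d\|_{H^1}\lesssim\|e^n\|_{H^1}+\tau$. The nodal values of the integrand of $\Psi$ are $g=(\Pi(Q)-\Pi(Q+d))Q_t$. The field $\Pi$ has bounded first and second derivatives, and $Q$ and $Q_t$ are Lipschitz. So for vertices $z,z'$ of an element $K$,
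\[
|g(z)|\lesssim|d(z)|,\qquad|g(z)-g(z')|\lesssim|d(z)-d(z')|+\operatorname{diam}(K)\sup_K|d|.
\]
Shape regularity and \eqref{inv} give $\|I_hg\|_{H^1}\lesssim\|d\|_{H^1}$, which proves the claim.

\textbf{Step 4: The rotation.} Let $O=e^{J(Q_h^n,\delta Q_h)}$. By \eqref{sd},
\[
\rho^{n+1}=O(\tilde\rho+\eps^2\zeta),\qquad\zeta=(I-O^{-1})\Lambda^{n+1}-\int J(Q,Q_t)\Lambda\,dt.
\]
Let $\mathbf 1$ be the indicator of the nodes at which $Q_h^n\in\operatorname{supp}\chi$. The exponential is $1$-Lipschitz on skew operators. So replacing $\delta Q_h$ by $\delta Q_*$ in $O$ causes an error $O(\mathbf 1|\delta e|)$. Moreover,
\[
I-e^{-J(Q_h^n,\delta Q_*)}=\int J(Q_h^n,Q_t)\,dt+O(\tau^2).
\]
Comparing this with the integral in $\zeta$, we find
\begin{equation}\label{zeta}
|\zeta|\lesssim\mathbf 1|\delta e|+\tau|e^n|+\tau^2\kappa_n.
\end{equation}
In particular $\|\zeta\|_h\lesssim\cZ$, and therefore
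\begin{equation}\label{rhot}
\|\tilde\rho\|_h\le\|\rho^{n+1}\|_h+\eps^2\|\zeta\|_h\lesssim\eps\cZ.
\end{equation}
By \eqref{E1} we have $\|\delta e\|^2\le\|\delta e\|_{L^{6/5}}\|\delta e\|_{L^6}\lesssim\tau\cG\cZ$. Hence also $\|\zeta\|_h^2\lesssim\tau\cG\cZ$.

It remains to bound $(|\tilde\rho|,\mathbf 1|\delta e|)_h$, and for this the $L^{6/5}$ estimate is too weak. However, \eqref{E1} is an identity between polynomials on each element $K$. We may evaluate it at a vertex $z$ with $\mathbf 1(z)=1$, where $Q_h^n(z)$ is bounded. This gives
\[
|d_te(z)|\lesssim\sup_K\bigl(|k|+|w|+|\nabla w|+|e^n|+|\nabla e^n|\bigr)+\sup_K|w||\nabla e^n|.
\]
By \eqref{inv}, the first term is $O(\cG)$ in $\|\cdot\|_h$. The second is $O(\|w\|_{L^6}\|\nabla e^n\|)=O(\cG\cZ)$ in $\|\cdot\|_{3/2,h}$. We pair the first with \eqref{rhot}, and the second with the bound $\|\tilde\rho\|_{3,h}\lesssim1$ from \eqref{bounds}. With \eqref{zeta}, this yields $|(\tilde\rho,\zeta)_h|\lesssim\tau\cG\cZ$. Since $O$ is orthogonal, we conclude that
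\begin{equation}\label{E5}
\eps^{-2}\|\rho^{n+1}\|_h^2=\eps^{-2}\|\tilde\rho\|_h^2+2(\tilde\rho,\zeta)_h+\eps^2\|\zeta\|_h^2\le\eps^{-2}\|\tilde\rho\|_h^2+C\tau\cG\cZ.
\end{equation}

\textbf{Step 5: Conclusion.} Take $v=\tau w$ in \eqref{E2} and $\psi=\delta e+\Psi$ in \eqref{E3}, and add the results. Using \eqref{E1} and \eqref{E4}, we get
\begin{multline*}
(\delta w,w)+(\nabla\delta e,\nabla e)+\eps^{-2}(\tilde\rho-\rho^n,\tilde\rho)_h+\tau\mu\|\nabla w\|^2+\tau M\|k\|^2+(\nabla\pi,\nabla\delta e)\\
=\tau(k,\cL u_*)-\tau(H_*,\cL w)-\tau\beta(w^n,u_*,w)+\tau\ell_1(w)+\ell_2(\delta e+\Psi)\\
-(k,\Psi)-(\nabla e+\nabla\pi,\nabla\Psi)+(\tilde\rho,\Theta)_h.
\end{multline*}
By Step 2, \eqref{PsiTheta} and $\|\nabla\pi\|\lesssim h$, every term on the right except the last is $O(\tau\cG\cZ)$. By \eqref{PsiTheta} and \eqref{rhot}, the last is $O(\tau\cZ^2+\tau\kappa_n^2\cE^n)$.

We add $(\delta e,e)=O(\tau\cG\cZ)$ to the left side. Since $\|\nabla\delta\pi\|\lesssim\tau h$, we also have
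\[
(\nabla\pi,\nabla\delta e)=(\nabla\pi^{n+1},\nabla e^{n+1})-(\nabla\pi^n,\nabla e^n)+O(\tau\cZ^2).
\]
Now \eqref{E5} and Young's inequality give
\begin{multline*}
\cE^{n+1}-\cE^n+(\nabla\pi^{n+1},\nabla e^{n+1})-(\nabla\pi^n,\nabla e^n)+\frac\tau2\bigl(\mu\|\nabla w^{n+1}\|^2+M\|k\|^2\bigr)\\
\le C\tau\bigl(\cE^{n+1}+\kappa_n^2\cE^n+\omega_n^2\bigr).
\end{multline*}
We have $w^0=0$, $e^0=0$, $\cE^0\lesssim\varsigma^2$ by \eqref{Yy}, and $|(\nabla\pi^n,\nabla e^n)|\le\frac12\cE^n+Ch^2$. Summing in $n$ and applying the discrete Gronwall lemma yields
\[
\max_n\cE^n+\sum_n\tau\|\nabla w^n\|^2\lesssim(\tau+h+\varsigma)^2.
\]
The interpolation estimates and \eqref{Yy} complete the proof.
\end{proof}

\subsection{Uniform regularity}
We now verify the hypothesis of Theorem \ref{thm:main} on the torus. Let $u_{\rm in}$ be smooth and divergence free, and let $Q_0\in C^\infty(\mathbb T^3;\cN)$. By Lemma \ref{lem:R}, there is a unique field $Q_1$, normal to $\cN$ at $Q_0$, with
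\[
F''(Q_0)Q_1=(I-\Pi_0(Q_0))\bigl(\Delta Q_0+M^{-1}S(\nabla u_{\rm in},Q_0)\bigr).
\]
This first corrector, familiar from the Hilbert expansion in \cite{WZZ}, removes the initial layer.

\begin{proposition}\label{prop:reg}
There are $T,\eps_0,C_*>0$ such that, for every $\eps\le\eps_0$, the solution of \eqref{BE} with data $(u_{\rm in},Q_0+\eps^2Q_1)$ exists on $[0,T]$ and is $C_*$-regular. Consequently, $\sup_{0<\eps\le\eps_0}\operatorname{Err}\le C(\tau+h)$.
\end{proposition}
\begin{proof}
In this proof, $\|f\|_l^2=\sum_{|\alpha|\le l}\|D^\alpha f\|^2$. For fixed $\eps$, the standard Fourier-Galerkin and Sobolev energy argument applies, because the coupling terms of highest order cancel exactly as they do below. It gives a smooth solution, which continues as long as $\|u\|_5+\|Q\|_6$ is bounded. So we only need bounds that are uniform in $\eps$.

For $\partial\in\{\partial_t,\partial_1,\partial_2,\partial_3\}$ write $(v,X,G,\nu)=\partial(u,Q,H,\lambda)$. For $l=0,4$ put
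\[
\cX_l=\|u\|^2+\|Q\|^2+\sum_\partial\bigl(\|v\|_l^2+\|X\|_l^2+\|\nabla X\|_l^2+\eps^2\|\nu\|_l^2\bigr),\qquad\cD_l=\sum_\partial\bigl(\mu\|\nabla v\|_l^2+M\|G\|_l^2\bigr).
\]
At $t=0$, the fields $\lambda,H,u_t,Q_t$ are $O(1)$ in every Sobolev norm. By the choice of $Q_1$, the field $Q_t$ is tangent to $\cN$ at $Q_0$ up to $O(\eps^2)$. Hence $\lambda_t=\eps^{-2}R'(Q)Q_t$ is also $O(1)$, and $\cX_4(0)$ is bounded uniformly in $\eps$.

Suppose that $\cX_4\le\Gamma$ on $[0,T]$. If $T\le T(\Gamma)$ and $\eps\le\eps_0$, then $Q$ stays so close to $Q_0$ in $H^5$ that Lemma \ref{lem:B}(d) applies. We write $C_0$ for constants independent of $\Gamma$ and $\eps$, and $C$ for constants that may depend on $\Gamma$. Then
\[
\|Q\|_5\le C_0,\qquad\|u\|_5+\|Q\|_6+\|Q_t\|_5\le C.
\]
From \eqref{BEb} and $\lambda=\Phi(Q)(\Delta Q-H)$ we also get $\|H\|_4+\|\lambda\|_4\le C$.

Apply $\partial$ to \eqref{BE} and \eqref{corot}. With $\cT=\cT(Q)$ and $B=B(Q)$, we obtain
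\begin{align*}
v_t+\nabla\partial p-\mu\Delta v+\cT^*G&=f_1,&X_t&=MG-\cT v+f_2,\\
G&=\Delta X-B^\top\nu+f_3,&\eps^2\nu_t&=BX_t+f_4+\eps^2f_5.
\end{align*}
Here $f_1=-\partial(u\cdot\nabla u)-(\partial\cT)^*H$, $f_2=-(\partial\cT)u$, $f_3=-(\partial B)^\top\lambda$, $f_4=(\partial B)Q_t$ and $f_5=\partial(J(Q,Q_t)\lambda)$. Since $H^2$ and the higher Sobolev spaces are algebras,
\[
\|f_1\|_3+\|f_2\|_4+\|f_3\|_4+\|f_4\|_5\le C,\qquad\|f_5\|_4\le C(1+\|X_t\|_4+\|\nu\|_4).
\]
The equation for $X_t$ and the derivative of $\lambda=\Phi(Q)(\Delta Q-H)$ give
\begin{equation}\label{nu}
\|X_t\|_4\le C_0\cD_4^{1/2}+C,\qquad\|\nu\|_3\le C_0\|G\|_3+C.
\end{equation}

For $|\alpha|\le4$, apply $D^\alpha$ to the four equations. Test them with $D^\alpha v$, $D^\alpha G$, $D^\alpha X_t$ and $D^\alpha\nu$, respectively. The terms containing $\cT$ and $B$ cancel up to commutators, and these vanish for $\alpha=0$. For $\alpha\ne0$ we use
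\[
\|[D^\alpha,g]f\|\le C_0\|g\|_4\|f\|_3,\qquad\|[D^\alpha,g]f\|_1\le C_0\|g\|_5\|f\|_4,
\]
and we move one derivative off $D^\alpha\nu$. The commutators then contribute at most
\[
C_0\bigl(\|v\|_4\|G\|_4+\|G\|_3\|v\|_5+\|\nu\|_3\|X_t\|_4\bigr)\le C_0\|G\|_3\cD_4^{1/2}+C(1+\cD_4^{1/2}).
\]
By \eqref{nu} and $\eps\|\nu\|_4\le C$, the terms with $f_1,\dots,f_5$ contribute at most $C(1+\cD_4^{1/2})$. So do the time derivatives of $\|u\|^2$, $\|Q\|^2$ and $\|X\|_l^2$. Thus
\[
\frac d{dt}\cX_4+2\cD_4\le C_0\sum_\partial\|G\|_3\cD_4^{1/2}+C(1+\cD_4^{1/2}),\qquad\frac d{dt}\cX_0+2\cD_0\le C(1+\cD_4^{1/2}).
\]
By interpolation, $C_0\sum_\partial\|G\|_3\cD_4^{1/2}\le\frac12\cD_4+2C_1\cD_0$, where $C_1$ is independent of $\Gamma$. Therefore
\[
\frac d{dt}(\cX_4+C_1\cX_0)+\cD_4\le C.
\]
Choose $\Gamma=(1+C_1)\sup_\eps\cX_4(0)+2$, and then $T\le T(\Gamma)$ with $CT\le1$. A continuity argument bounds $\cX_4$ and $\int_0^T\cD_4\,dt$ uniformly in $\eps$.

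It follows that $(u,Q)$ is bounded in $W^{1,\infty}(0,T;H^4)$ and $\lambda$ in $L^\infty H^4$. By \eqref{nu}, $\lambda_t$ is bounded in $L^2H^3$, and \eqref{BEa} bounds $\nabla p$. Sobolev embedding gives Definition \ref{def:reg}.
\end{proof}

\subsection{Comparison with the classical IEQ scheme}
The first-order scheme of \cite{WY} uses the scalar $r(Q)=\sqrt{2(F(Q)+A_0)}$, with $A_0>0$ fixed. Consider it on the torus, with $u_{\rm in}=0$ and a constant tensor. The velocity then stays zero, and the scheme reads
\begin{equation}\label{old}
\delta Q^{n+1}=-\gamma\,r^{n+1}r'(Q^n),\qquad\delta r^{n+1}=r'(Q^n):\delta Q^{n+1},\qquad\gamma=M\tau/\eps^2.
\end{equation}
Fix $Q_\circ\in\cN$ and take $Q_{\rm in}=(1+\eps^4)Q_\circ$. For small $\eps$, the exact solution stays within $O(\eps^4)$ of $Q_\circ$, and $Q_t=O(\eps^2)$. It is therefore $C_*$-regular with $C_*$ independent of $\eps$, and Theorem \ref{thm:main} applies to it.

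\begin{proposition}\label{prop:fail}
There are $\eta,\gamma_0,C>0$ with the following property. If $\tau\le\frac12$ and $M\tau\ge\gamma_0\eps^2$, then the solution of \eqref{old} satisfies $|Q^n-Q(t_n)|\ge\eta$ for some $t_n\le C\tau|\log\tau|$.
\end{proposition}
\begin{proof}
The line $\R Q_\circ$ is invariant. Let $x_n$ be the signed distance from $Q_\circ$ to $Q^n$ along it. By Lemma \ref{lem:R}, there are $c_1,c_2>0$ such that $c_1|x_n|\le|r'(Q^n)|\le c_2|x_n|$ for small $|x_n|$. Put $\varrho=\sqrt{2A_0}\le r^0$. Choose $\eta$ so that these bounds hold for $|x_n|\le2\eta$, and so that $16c_2\eta^2\le\varrho/2$. Choose $\gamma_0\ge4$ with $\gamma c_1\varrho/2-1\ge\sqrt\gamma$ for all $\gamma\ge\gamma_0$.

Suppose that $|x_j|\le2\eta$ for $j\le n+1$, and that $|x_j|\ge\sqrt\gamma\,|x_{j-1}|$ for $1\le j\le n$. Then $\sum_{j\le n}|x_j|\le4\eta$. The second equation in \eqref{old} gives $|r^{n+1}-r^0|\le16c_2\eta^2$, so $r^{n+1}\ge\varrho/2$. The first equation then gives
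\[
|x_{n+1}|\ge(\gamma c_1\varrho/2-1)|x_n|\ge\sqrt\gamma\,|x_n|.
\]
By induction, as long as the iterates remain within $2\eta$ of $Q_\circ$,
\[
|x_n|\ge\gamma^{n/2}\eps^4|Q_\circ|=\gamma^{n/2-2}M^2\tau^2|Q_\circ|.
\]
They must therefore leave this neighbourhood within $C|\log\tau|$ steps. If $\gamma_0$ is large, then $\eps$ is small and the exact solution stays within $\eta$ of $Q_\circ$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADL} H. Abels, G. Dolzmann, Y. Liu, Well-posedness of a fully coupled Navier-Stokes/Q-tensor system with inhomogeneous boundary data, SIAM J. Math. Anal. 46 (2014), 3050--3077.
\bibitem{Al} F. Alouges, A new finite element scheme for Landau-Lifchitz equations, Discrete Contin. Dyn. Syst. Ser. S 1 (2008), 187--196.
\bibitem{ABF} D. N. Arnold, F. Brezzi, M. Fortin, A stable finite element for the Stokes equations, Calcolo 21 (1984), 337--344.
\bibitem{BGG} S. Badia, F. Guill\'en-Gonz\'alez, J. V. Guti\'errez-Santacreu, Finite element approximation of nematic liquid crystal flows using a saddle-point structure, J. Comput. Phys. 230 (2011), 1686--1706.
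\bibitem{Ba} S. Bartels, Projection-free approximation of geometrically constrained partial differential equations, Math. Comp. 85 (2016), 1033--1049.
\bibitem{BKW} S. Bartels, B. Kov\'acs, Z. Wang, Error analysis for the numerical approximation of the harmonic map heat flow with nodal constraints, arXiv:2208.08267.
\bibitem{BW} G. A. Benavides, F. Weber, Convergence of a fully discrete finite element method for the Beris-Edwards system of liquid crystal dynamics, arXiv:2609.28444.
\bibitem{BE} A. N. Beris, B. J. Edwards, Thermodynamics of Flowing Systems with Internal Microstructure, Oxford University Press, 1994.
\bibitem{CY} Y. Cai, X. Yang, Unconditional optimal error estimates and energy stability for a linearly implicit mass-lumped projection finite element method for the harmonic map flow, arXiv:2607.02179.
\bibitem{EL} E. Emmrich, R. Lasarzik, Weak-strong uniqueness for the general Ericksen-Leslie system in three dimensions, Discrete Contin. Dyn. Syst. 38 (2018), 4617--4635.
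\bibitem{Gar} E. C. Gartland, Jr., Scalings and limits of Landau-de Gennes models for liquid crystals: a comment on some recent analytical papers, arXiv:1512.08164.
\bibitem{GG} V. Girault, F. Guill\'en-Gonz\'alez, Mixed formulation, approximation and decoupling algorithm for a penalized nematic liquid crystals model, Math. Comp. 80 (2011), 781--819.
\bibitem{GGS} F. Guill\'en-Gonz\'alez, J. V. Guti\'errez-Santacreu, A linear mixed finite element scheme for a nematic Ericksen-Leslie liquid crystal model, ESAIM Math. Model. Numer. Anal. 47 (2013), 1433--1464.
\bibitem{GT} F. Guill\'en-Gonz\'alez, G. Tierra, On linear schemes for a Cahn-Hilliard diffuse interface model, J. Comput. Phys. 234 (2013), 140--171.
\bibitem{HLJ} J. Huang, X. Li, G. Ji, Error estimate for the first order energy stable scheme of Q-tensor nematic model, arXiv:2412.08027.
\bibitem{Jin} S. Jin, Efficient asymptotic-preserving (AP) schemes for some multiscale kinetic equations, SIAM J. Sci. Comput. 21 (1999), 441--454.
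\bibitem{NZ} L. Nguyen, A. Zarnescu, Refined approximation for a class of Landau-de Gennes energy minimizers, arXiv:1006.5689.
\bibitem{PZ} M. Paicu, A. Zarnescu, Global existence and regularity for the full coupled Navier-Stokes and Q-tensor system, SIAM J. Math. Anal. 43 (2011), 2009--2049.
\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{WZZ} W. Wang, P. Zhang, Z. Zhang, Rigorous derivation from Landau-de Gennes theory to Ericksen-Leslie theory, SIAM J. Math. Anal. 47 (2015), 127--158.
\bibitem{WY} F. Weber, Y. Yue, On the convergence of an IEQ-based first-order numerical scheme for the Beris-Edwards system, arXiv:2302.11004.
\bibitem{ZYGW} J. Zhao, X. Yang, Y. Gong, Q. Wang, A novel linear second order unconditionally energy stable scheme for a hydrodynamic Q-tensor model of liquid crystals, Comput. Methods Appl. Mech. Engrg. 318 (2017), 803--825.
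\end{thebibliography}
\end{document}
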